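\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\h}{\mathfrak h}
\newcommand{\Tc}{\mathfrak S_1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[A converse to the Birman--Kre\u{\i}n theorem]{A converse to the Birman--Kre\u{\i}n theorem\\ for Dirac and Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a short-range potential preserves the absolutely continuous part over every bounded background, then its scattering matrix differs from the identity by a trace class operator. At the energies where the latter property fails, the absolutely continuous spectra of the perturbed and unperturbed operators can be prescribed independently. For short-range potentials of one sign, stability over all backgrounds is equivalent to integrability.
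\end{abstract}
\maketitle

\section{Introduction}

The trace class method in scattering theory goes back to T.~Kato and M.~Rosenblum. By their theorem, the wave operators $W_\pm(H,H_0)$ exist and are complete whenever $H-H_0$ lies in the trace class $\Tc$; see \cite{Ka,Y1}. For such pairs M.~Sh.~Birman and M.~G.~Kre\u{\i}n \cite{BK} proved that the scattering matrix satisfies
\begin{equation}\label{BK}
S(\lambda;H,H_0)-I\in\Tc
\end{equation}
almost everywhere, and expressed its determinant through the spectral shift function.

D.~R.~Yafaev \cite{Y4} carried this theory over to trace class differences of resolvent powers. He applied it to the operators
\begin{equation}\label{pair}
H_0=H_{00}+V_0,\qquad H=H_0+V,
\end{equation}
where $H_{00}$ is the free Dirac operator on $\R^3$ and
\begin{equation}\label{decay}
|V(x)|\le C\langle x\rangle^{-\rho},\qquad \langle x\rangle=(1+|x|^2)^{1/2},
\end{equation}
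with $\rho>3$. The strength of the method is that the background $V_0$ may be any bounded potential. The same is true for the Schr\"odinger operator on $\R^d$ if $\rho>d$. When $V_0=0$, the smooth method covers all \emph{short-range} potentials, that is, all $\rho>1$, but then \eqref{BK} is lost in general.

Yafaev asked, for the Schr\"odinger operator, whether the two methods can be united so that $\rho>1$ suffices for all bounded backgrounds. He expected that they cannot \cite[Section~2]{Y3}; see also \cite{Y2}. A broader question lies behind this one. Which individual perturbations $V$ admit a scattering theory over every background? Does the trace class enter the answer, or only the known proofs?

We prove that it enters the answer. Let $V$ be any short-range potential, with no assumption on sign or smoothness, and let $S_V(\lambda)$ be its scattering matrix over the \emph{zero} background. If a wave operator for the pair \eqref{pair} exists for every bounded $V_0$, then $S_V(\lambda)-I\in\Tc$ for almost all $\lambda$. Moreover, on the set where $S_V(\lambda)-I\notin\Tc$, the essential supports of the absolutely continuous spectra of $H_0$ and $H$ can be chosen independently, by means of a small smooth $V_0$ vanishing at infinity (Theorem~\ref{main}).

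For short-range $V$ of one sign this gives a complete answer (Theorem~\ref{sign}). Either $V\in L_1$, and the wave operators exist and are complete for every bounded $V_0$, or there is a background whose absolutely continuous spectrum is the same as that of $H_{00}$ and is entirely destroyed by $V$. In particular, the condition $\rho>3$ of \cite{Y4} cannot be replaced by $\rho=3$. The same results hold for the Schr\"odinger operator in all dimensions $d\ge2$ (Theorem~\ref{Schr}). For $V$ of variable sign we obtain only the necessary condition, and we have no rate of decay for $V_0$.

The Weyl--von Neumann--Kuroda theorem \cite[Chapter~X]{Ka} shows that $\Tc$ is optimal among operator ideals. There, however, one constructs a nonlocal perturbation for a given $H_0$, whereas here the perturbation is given and both operators are differential. Our background is built of widely separated barriers, an idea of D.~B.~Pearson \cite{Pe}. Sparse spherical layers were studied by S.~A.~Denisov \cite{De}, and the category argument follows B.~Simon \cite{Si}. S.~Becker and M.~Yang \cite{BY} recently used lenses to disprove Simon's $L^2$ conjecture, which concerns slowly decaying perturbations of the free operator. Two further ideas come from optics: the Mach--Zehnder interferometer, and the synthesis of a unitary matrix from elementary couplers \cite{RZ}.

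\section{The scattering matrix}

Until Section~6 we work in $\mathcal H=L_2(\R^3;\mathbb C^4)$ with
\[
H_{00}=\begin{pmatrix} m&-i\sigma\cdot\nabla\\ -i\sigma\cdot\nabla&-m\end{pmatrix},\quad m>0,
\qquad \Lambda_{00}=\{\lambda\in\R:|\lambda|>m\},
\]
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. A potential is a bounded Hermitian $4\times4$ matrix function. A measurable set is called a \emph{core} of the spectrum of an operator if the absolutely continuous part of its spectral measure is equivalent to Lebesgue measure on that set. We start from the following part of the results of \cite{Y4}.

\begin{theorem}\label{Yaf}
Let $V_0$ be bounded and let $V$ satisfy \eqref{decay} with $\rho>3$. Then the wave operators for the pair \eqref{pair} exist and are complete, and \eqref{BK} holds almost everywhere on the core of the spectrum of $H_0$.
\end{theorem}

Our main result goes in the opposite direction. For a short-range potential $Q$, put $S_Q(\lambda)=S(\lambda;H_{00}+Q,H_{00})$.

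\begin{theorem}\label{main}
Let $V$ be short range. Let $\Lambda_0,\Lambda\subset\Lambda_{00}$ be measurable sets such that
\[
S_V(\lambda)-I\notin\Tc\quad\text{for almost all }\lambda\in(\Lambda_0\setminus\Lambda)\cup(\Lambda\setminus\Lambda_0).
\]
Then there is a smooth potential $V_0$, tending to zero at infinity with all its derivatives and with arbitrarily small supremum norm, such that $\Lambda_0$ and $\Lambda$ are cores of the spectra of the operators $H_0$ and $H$ in \eqref{pair}. Neither operator has eigenvalues in $\Lambda_{00}$. If $\Lambda_0=\Lambda_{00}$, the spectrum of $H_0$ in $\Lambda_{00}$ is purely absolutely continuous.
\end{theorem}

\begin{corollary}\label{conv}
Let $V$ be short range. Suppose that for every smooth $V_0$ vanishing at infinity at least one of the wave operators $W_\pm(H,H_0)$ exists, or the absolutely continuous parts of $H_0$ and $H$ are unitarily equivalent. Then $S_V(\lambda)-I\in\Tc$ for almost all $\lambda\in\Lambda_{00}$.
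\end{corollary}

Indeed, take $\Lambda_0=\Lambda_{00}$, and let $\Lambda$ be the Borel set where $S_V(\lambda)-I\in\Tc$. Either hypothesis forces $\Lambda_0\setminus\Lambda$ to have measure zero.

We shall use the standard stationary theory of a short-range potential $Q$; see \cite{Ag,BH,Y5}, and \cite{BG} for the absence of embedded eigenvalues. We may assume that $\rho\le2$. Put $s=\rho/2$ and $\mathcal H_\pm=\langle x\rangle^{\mp s}\mathcal H$. The spectrum of $H_{00}+Q$ in $\Lambda_{00}$ is purely absolutely continuous, and the wave operators $W_\pm(H_{00}+Q,H_{00})$ exist and are complete. The operator $R_Q=(H_{00}+Q-\lambda-i0)^{-1}:\mathcal H_+\to\mathcal H_-$ is compact and norm continuous in $\lambda\in\Lambda_{00}$. For $Q=0$ we denote it by $R_{00}$.

Write $x=r\omega$, $\omega\in\Sp^2$, and $\h=L_2(\Sp^2;\mathbb C^2)$. Set
\[
k=\operatorname{sgn}\lambda\,\sqrt{\lambda^2-m^2},\qquad \gamma=\frac{k}{\lambda+m}>0,\qquad
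\iota(\omega)=\frac1{\sqrt{2\gamma}}\binom{1}{\gamma\,\sigma\cdot\omega}:\mathbb C^2\to\mathbb C^4,
\]
\[
(\Gamma f)(\omega)=\frac{k}{2\pi}\,\iota(\omega)^*\hat f(k\omega),\qquad \hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx .
\]
The operator $\Gamma:\mathcal H_+\to\h$ is compact and continuous in $\lambda$. The scattering matrix is the unitary operator
\begin{equation}\label{S}
S_Q=I-i\Gamma(Q-QR_QQ)\Gamma^* .
\end{equation}
For $f\in\mathcal H_+$ the spectral measure $E_Q$ of $H_{00}+Q$ satisfies
\begin{equation}\label{dens}
2\pi\,d(E_Q(\lambda)f,f)/d\lambda=\|F_Qf\|^2,\qquad F_Q=\Gamma(I-QR_Q).
\end{equation}

Finally, let $(\cP a)(\omega)=-a(-\omega)$. If $a$, $b$ and $u$ are smooth and
\[
u=r^{-1}\big(e^{-ikr}\iota(-\omega)a(\omega)+e^{ikr}\iota(\omega)b(\omega)\big)
\]
for large $r$, then
\begin{equation}\label{amp}
F_Q(H_{00}+Q-\lambda)u=b-S_Q\cP a .
\end{equation}
In fact, for $g=(H_{00}-\lambda)u\in\mathcal H_+$, Green's formula in large balls gives $u=R_{00}g+i\Gamma^*\cP a$ and $\Gamma g=b-\cP a$. It remains to use $F_Q(I+QR_{00})=\Gamma$ and $iF_QQ\Gamma^*=I-S_Q$.

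Theorem~\ref{main} will be reduced to the following assertion. It says that one and the same small potential can suppress a spectral density of one operator and leave those of another almost unchanged.

\begin{theorem}\label{step}
Let $Q,Q'$ be short range, and let $X\subset\Lambda_{00}$ be a finite union of compact intervals. Let $Y_1,Y_2\subset X$ be disjoint compact sets such that $S_Q-S_{Q'}\notin\Tc$ on $Y_1$, and put $Y_0=X\setminus(Y_1\cup Y_2)$. Let $f$ and finitely many functions $f_j$ belong to $C_0^\infty$. Then, for any $\delta>0$ and $n_*\in\mathbb N$, there is a Schwartz potential $U$ with $\|U\|_{C^{n_*}}<\delta$ such that
\begin{gather}
\int_{Y_1\cup Y_2}\|F_{Q+U}f\|\,d\lambda<\delta,\label{kill}\\
\int_{Y_0}\big(\|F_{Q+U}f_j\|-\|F_Qf_j\|\big)^2d\lambda<\delta,\label{keep1}\\
\int_{Y_0\cup Y_1}\big(\|F_{Q'+U}f_j\|-\|F_{Q'}f_j\|\big)^2d\lambda<\delta.\label{keep2}
\end{gather}
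\end{theorem}

Its proof occupies the next two sections. Let us deduce Theorem~\ref{main} from it.

Fix $f_1,f_2,\ldots\in C_0^\infty$ with dense linear span, and an exhaustion of $\Lambda_{00}$ by finite unions $X_n$ of compact intervals. To each Schwartz potential $U$ assign the point
\[
\big(U,\ \{1_{\Lambda_0}\|F_Uf_j\|\}_j,\ \{1_\Lambda\|F_{U+V}f_j\|\}_j\big).
\]
We use uniform convergence of each derivative for the first entry, and convergence in $L_{2,\rm loc}(\Lambda_{00})$ for the others. The closure $\mathcal X$ of the set of these points is a complete metric space.

Let $(V_0,\{a_j\},\{b_j\})\in\mathcal X$, and let $E_0,E$ be the spectral measures of the operators \eqref{pair}. The potential $V_0$ vanishes at infinity with all its derivatives. Spectral measures depend weakly continuously on the potential. Hence \eqref{dens} gives
\begin{equation}\label{lower}
2\pi\,d(E_0f_j,f_j)\ge a_j^2\,d\lambda,\qquad 2\pi\,d(Ef_j,f_j)\ge b_j^2\,d\lambda\qquad\text{on }\Lambda_{00}.
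\end{equation}
The first relation is an equality if $\Lambda_0=\Lambda_{00}$.

For given $n$ and $j$ consider the following conditions on a point of $\mathcal X$.
\begin{itemize}
\item[(a)] The subset of $X_n\cap\Lambda$ where all of $b_1,b_2,\ldots$ vanish has measure less than $1/n$.
\item[(b)] $(E(\{\lambda\})f_j,f_j)<1/n$ for all $\lambda\in X_n$.
\item[(c)] Some compact set $Z$ satisfies $|X_n\setminus(\Lambda\cup Z)|<1/n$ and $(E(Z)f_j,f_j)<1/n$.
\end{itemize}
Condition (a) is open because convergence in $L_2$ gives convergence almost everywhere along a subsequence. Conditions (b) and (c) are open because the mass of a compact set is upper semicontinuous. Conditions (a) and (b) hold for all Schwartz potentials, so they are dense.

To see that (c) is dense, take a Schwartz potential $U_0$ and put $Q=U_0+V$, $Q'=U_0$. By Theorem~\ref{Yaf} and the chain rule for wave operators, $S_Q-S_V$ and $S_{Q'}-I$ are trace class for almost all $\lambda$. Thus $S_Q-S_{Q'}\notin\Tc$ almost everywhere on $\Lambda_0\setminus\Lambda$. For a large $X\supset X_n$ we can therefore apply Theorem~\ref{step} with $f=f_j$ and with compact sets $Y_1\subset\Lambda_0\setminus\Lambda$, $Y_2\subset X\setminus(\Lambda_0\cup\Lambda)$ that fill $X\setminus\Lambda$ up to a small measure. By \eqref{keep1} and \eqref{keep2}, the point $U_0+U$ is as close to $U_0$ in $\mathcal X$ as we wish. By \eqref{kill} and \eqref{dens}, it satisfies (c) with
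\[
Z=\{\lambda\in Y_1\cup Y_2:\|F_{Q+U}f_j\|\le\delta^{1/2}\}.
\]

Interchanging $Q$ and $Q'$, we see that the analogous conditions on $a_j,E_0,\Lambda_0$ are also open and dense. By Baire's theorem, all these conditions hold simultaneously at points arbitrarily close to $U=0$. At such a point, (c) shows that the absolutely continuous part of $E$ vanishes on $\Lambda_{00}\setminus\Lambda$. By (a) and \eqref{lower}, it is equivalent to Lebesgue measure on $\Lambda$. Condition (b) excludes eigenvalues in $\Lambda_{00}$, and the spectrum in $(-m,m)$ is discrete. The same applies to $H_0$. Thus Theorem~\ref{step} implies Theorem~\ref{main}.

\section{Distant mirrors and scatterers}

The potential $U$ of Theorem~\ref{step} will consist of several weak scatterers far from the origin and one spherical mirror still farther away. In this section we compute their effect. The set $X$ is fixed, and $dz$ denotes normalized Lebesgue measure on the unit circle $\T$.

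A real function $W\in C_0^\infty(\R)$ will be called a \emph{profile}. The equation
\begin{equation}\label{ode}
-\phi''+(\lambda+m)W\phi=k^2\phi
\end{equation}
has a solution equal to $e^{ikt}+\kappa e^{-ikt}$ to the left of the support of $W$, and to $\tau e^{ikt}$ to the right of it. The reflection and transmission coefficients satisfy $|\kappa|^2+|\tau|^2=1$ and $\tau\neq0$. For real $W\in C_0^\infty(\R\times\Sp^2)$ they are smooth functions of $(\lambda,\omega)$, which we regard as multiplication operators in $\h$. The corresponding mirror of radius $R$ is the potential
\[
W_R(x)=W(r-R,\omega)\operatorname{diag}(1,1,0,0).
\]

\begin{lemma}\label{shell}
Let $Q$ be short range and $f\in C_0^\infty$. Then, as $R\to\infty$,
\[
F_{Q+W_R}f-\tau\,(I-e^{2ikR}S_Q\cP\kappa)^{-1}F_Qf\to0\quad\text{in }L_2(X;\h).
\]
\end{lemma}

\begin{proof}
We allow sources depending on $\lambda$. Call $g(\lambda)$ admissible if it is a finite sum of series $\sum_nc_n(\lambda)g_n(\lambda)$, where the $c_n$ are continuous, $|c_n|\le1$, and $g_n\in C^1(X;\mathcal H)$ is supported in $n\le r\le n+1$ and has norm $O(n^{-\rho})$. Such series converge in $\mathcal H_+$.

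Write $g_n(\lambda)$ as its value at an endpoint plus the integral of its derivative. Then \eqref{dens} and Minkowski's inequality give, for each series,
\begin{equation}\label{unif}
\|F_{\tilde Q}\,g\|_{L_2(X;\h)}\le C\sum_n\|g_n\|_{C^1(X;\mathcal H)},
\end{equation}
with $C$ independent of the short-range potential $\tilde Q$. We claim that
\begin{equation}\label{norms}
\|F_{Q+W_R}\,g\|_{L_2(X;\h)}\to\|F_Q\,g\|_{L_2(X;\h)}
\end{equation}
for every admissible $g$. By \eqref{unif} it suffices to consider finite sums $\sum\varphi_l(\lambda)u_l$, with continuous scalar $\varphi_l$ and fixed compactly supported $u_l$. For these, \eqref{norms} follows from \eqref{dens} and strong resolvent convergence, since $E_Q$ has no atoms in $X$.

Let $\zeta(r)$ be smooth, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. For smooth $b(\lambda,\omega)$ put
\[
\Xi_\pm b=(H_{00}+Q-\lambda)\big(\zeta r^{-1}e^{\pm ikr}\iota(\pm\omega)b\big).
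\]
The terms of order $r^{-1}$ cancel. Hence $e^{\mp ikr}\Xi_\pm b$ and its $\lambda$-derivative are $O(r^{-1-\rho})$, and $\Xi_\pm b$ is admissible with $c_n=e^{\pm ikn}$. By \eqref{amp}, $F_Q\Xi_+b=b$ and $F_Q\Xi_-b=-S_Q\cP b$.

Next, let $z=e^{2ikR}$, let $\phi=\phi(r-R,\omega)$ be the above solution of \eqref{ode}, and let
\[
u=\frac{\zeta e^{ikR}}{r\sqrt{2\gamma}}\binom{\phi\, b}{-i(\lambda+m)^{-1}\phi'\,\sigma\cdot\omega\, b}.
\]
This function has amplitudes $z\kappa b$, $b$ inside the mirror and $0$, $\tau b$ outside it. In $(H_{00}+Q+W_R-\lambda)u$ the terms of order $r^{-1}$ again cancel, by \eqref{ode}. This expression therefore differs from $\Xi_+b+z\Xi_-\kappa b$ by an admissible source supported in $r\ge R-C$, for which the right-hand side of \eqref{unif} is $O(R^{1-\rho})$. Now \eqref{amp} gives
\begin{equation}\label{one}
F_{Q+W_R}(\Xi_+b+z\Xi_-\kappa b)\to\tau b\quad\text{in }L_2(X;\h).
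\end{equation}

Recall that $\sup|\kappa|<1$. Take $l_0$ large, choose smooth $b_l$ close to $(S_Q\cP\kappa)^lF_Qf$ in $L_2(X;\h)$ for $0\le l<l_0$, and put $b_{l_0}=0$. We have
\[
f-\sum_{l<l_0}z^l(\Xi_+b_l+z\Xi_-\kappa b_l)=(f-\Xi_+b_0)-\sum_{l=1}^{l_0}z^l(\Xi_+b_l+\Xi_-\kappa b_{l-1}).
\]
The brackets on the right do not depend on $R$. Their images under $F_Q$ are $F_Qf-b_0$ and $b_l-S_Q\cP\kappa b_{l-1}$, and the sum of the norms of these images is arbitrarily small. Apply $F_{Q+W_R}$, and use \eqref{one} on the left and \eqref{norms} on the right.
\end{proof}

Fix $\delta_0>0$, and call a profile \emph{small} if $\|W\|_{C^{n_*}}<\delta_0$. Small profiles can reflect almost totally, and with any phases.

\begin{lemma}\label{oned}
Let $\eta>0$.

{\rm(i)} There is a small profile with $\int_X|\tau|\,d\lambda<\eta$.

{\rm(ii)} Let $\kappa_i$ be the reflection coefficients of finitely many small profiles, and let $\varphi_i\in C(X)$ be real. Then there are a real $\varphi\in C(X)$ and small profiles whose reflection coefficients differ from $e^{i(\varphi+\varphi_i)}\kappa_i$ by less than $\eta$ on $X$.
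\end{lemma}

\begin{proof}
(i) We argue as in \cite{Pe}. By the Born approximation and analyticity, a small multiple of a positive bump has coefficients $\kappa_*,\tau_*$ with $\kappa_*\ne0$ almost everywhere. Then
\[
h(\lambda):=|\tau_*|\int_\T|1-z\kappa_*|^{-1}dz<1\quad\text{almost everywhere},
\]
by the Schwarz inequality. Place this bump at a distance $l$ behind a profile with transmission coefficient $\tau_j$. The new coefficient satisfies
\[
|\tau_{j+1}|=|\tau_j\tau_*|\,|1-e^{2ikl}c\,\kappa_*|^{-1},
\]
where $c(\lambda)$ is continuous, independent of $l$, and $|c|<1$. As $l\to\infty$, the factor $e^{2ikl}$ becomes uniformly distributed, and the circular means of $|1-z|^{-1}$ increase with the radius. For given $n$ we can thus choose the distances so that
\[
\int_X|\tau_{j+1}|h^{n-j-1}d\lambda\le\int_X|\tau_j|h^{n-j}d\lambda+\frac\eta{2n},\qquad 0\le j<n,\quad \tau_0=1 .
\]
It remains to take $n$ with $\int_Xh^nd\lambda<\eta/2$.

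(ii) Where $W$ equals a small constant $c>0$, the wave number is
\[
k_c=k\big(1-c/(\lambda-m)\big)^{1/2}.
\]
For any small $c_0$, the functions $k_c$, $0<c<c_0$, span a dense subspace of $C(X)$. Indeed, a measure annihilating them annihilates $k(\lambda-m)^{-n}$ for all $n\ge0$, and so it vanishes by the Weierstrass theorem. Choose $c_1,\dots,c_n$ and real $l_{ij}$ such that $2\sum_jl_{ij}k_{c_j}$ is uniformly close to $\varphi_i$ for every $i$.

In front of the $i$th profile put a staircase starting at $t=0$. It has plateaux of heights $c_j$ and lengths $l+l_{ij}>0$, joined to each other and to the level zero by slow smooth ramps independent of $i$. By the Liouville--Green approximation, the transfer matrix of a slow ramp between plane waves of unit flux is close to a diagonal unitary matrix, uniformly on $X$. For a plateau it is exactly diagonal and unitary. Up to a small error, the staircase therefore multiplies $\kappa_i$ by $\exp(i\varphi+2i\sum_jl_{ij}k_{c_j})$, where $\varphi$ does not depend on $i$.
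\end{proof}

We turn to the scatterers. Let $q_1,\dots,q_J$ be Schwartz potentials, and let $x_0,\dots,x_J\in\R^3$ be linearly independent over $\mathbb Q$. Put
\[
U_L(x)=\sum_{j=1}^Jq_j(x+Lx_j),\qquad \theta^L_j(\omega)=kL\,\omega\cdot x_j,\quad 0\le j\le J .
\]

\begin{lemma}\label{far}
Let $Q$ be short range and $f\in C_0^\infty$. As $L\to\infty$, we have $F_{Q+U_L}f\to F_Qf$ and
\[
S_{Q+U_L}-S_Q-\sum_{j=1}^Je^{i\theta_j^L}(S_{q_j}-I)e^{-i\theta_j^L}\to0
\]
in norm, uniformly on $X$.
\end{lemma}

\begin{proof}
Let $g=\langle x\rangle^{-s}$ and $t_yu=u(\cdot+y)$. We first check that
\begin{equation}\label{off}
\|gR_{00}t_yg\|\to0,\qquad|y|\to\infty .
\end{equation}
As in \cite{Ag}, a partition of unity splits the symbol of $R_{00}$ into a bounded function and finitely many terms $a(\xi')(\xi_l-\varphi(\xi')\pm i0)^{-1}$. Here $\xi'$ denotes the coordinates other than $\xi_l$, $a$ is bounded and $\varphi$ is real. Each such term acts boundedly from $L_1(dx_l;L_2)$ to $L_\infty(dx_l;L_2)$, and these norms are translation invariant. So the norm in \eqref{off} is bounded in $y$, for every $s>1/2$. We may therefore replace $g$ by its restriction to a large ball, and then \eqref{off} follows from the decay of the kernel of $R_{00}$.

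Now write $Q+U_L=G^*vG$, where $G$ is the column of the operators $g$ and $gt_{-Lx_j}$, and $v=g^{-2}\operatorname{diag}(Q,q_1,\dots,q_J)$. With $A=v(I+GR_{00}G^*v)^{-1}$, the resolvent identity gives
\[
S_{Q+U_L}=I-i\Gamma G^*AG\Gamma^*,\qquad F_{Q+U_L}f=\Gamma f-\Gamma G^*AGR_{00}f .
\]
By \eqref{off}, the off-diagonal entries of $GR_{00}G^*$ tend to zero, and so do all entries of $GR_{00}f$ but the first. The diagonal entries are those of the separate potentials. Finally, $\Gamma t_{Lx_j}=e^{i\theta^L_j}\Gamma$.
\end{proof}

Let us combine these lemmas. Number the inequalities \eqref{kill}--\eqref{keep2} by an index $\nu$. The sum of their left-hand sides has the form
\[
\cE(U)=\sum_\nu\int_{Z_\nu}\Psi_\nu\big(\lambda,\|F_{Q_\nu+U}\,g_\nu\|\big)\,d\lambda .
\]
Here $Q_\nu$ is $Q$ or $Q'$, $g_\nu\in C_0^\infty$, and $Z_\nu$ is a union of some of the sets $Y_i$. We write $S_\nu=S_{Q_\nu}$ and $F_\nu=F_{Q_\nu}g_\nu\in\h$, so that $\Psi_\nu(\lambda,t)$ is $t$ or $(t-\|F_\nu\|)^2$. For functions $\Phi_\nu(\lambda,z)$ put
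\[
\cE[\Phi]=\sum_\nu\int_{Z_\nu}\int_\T\Psi_\nu\big(\lambda,\Phi_\nu(\lambda,z)\big)\,dz\,d\lambda .
\]

In the limit $L\to\infty$ the phases $\theta^L_j$ become independent variables. Accordingly, let $\mathfrak H$ be the space of $\h$-valued $L_2$ functions of $\theta=(\theta_0,\dots,\theta_J)\in(\R/2\pi\mathbb Z)^{J+1}$, with normalized measure, and identify $\h$ with the constants. Let
\[
(\mathbf Pu)(\omega,\theta)=-u(-\omega,-\theta).
\]
Let $\mathbf S_\nu$ be the unitary operator acting as $S_\nu$ on $\h$, as $S_{q_j}$ on $e^{i\theta_j}\h$ for $1\le j\le J$, and as the identity on all other Fourier modes.

Fix the belt $K=\{\omega:|\omega_1|<1/2\}$. Given two small profiles, denote the moduli of their reflection coefficients by $\mu_1(\lambda)$ and $\mu_2(\lambda)$. Put $\mu=\mu_2$ on $K$ and $\mu=\mu_1$ on its complement $K^c$. For a measurable function $w(\lambda,\omega,\theta)$ with $|w|=1$, set
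\begin{equation}\label{model}
\Phi_\nu(\lambda,z)=\big\|(1-\mu^2)^{1/2}(I-z\,\mathbf S_\nu\mathbf P\mu w)^{-1}F_\nu\big\|_{\mathfrak H}.
\end{equation}

\begin{proposition}\label{real}
For any such data and any $\eta>0$, there is a Schwartz potential $U$ with
\[
\cE(U)<\cE[\Phi]+\eta,\qquad \|U\|_{C^{n_*}}\le2\max_j\|q_j\|_{C^{n_*}}+C\delta_0,
\]
where $C$ depends only on $n_*$.
\end{proposition}

\begin{proof}
Consider functions of the form
\begin{equation}\label{form}
\big\|(1-|\kappa|^2)^{1/2}(I-zS\cP\kappa)^{-1}F\big\|,
\end{equation}
in $\h$ or in $\mathfrak H$. The value of $\cE[\,\cdot\,]$ on them does not change if $\kappa$ is multiplied by $e^{i\varphi(\lambda)}$. By the Neumann series, it is continuous under convergence of $\kappa$ in measure, as long as $\sup|\kappa|$ stays away from $1$. In particular, we may assume that $w$ is continuous.

Let $\Pi_L$ be the substitution $\theta=\theta^L(\omega)$. We apply it to functions $u(\omega,\theta)$ that are continuous in $\theta$ and have $\max_\theta|u|\in L_2(\Sp^2)$. This class is invariant under the operators in \eqref{model}, and trigonometric polynomials are dense in it. By the Riemann--Lebesgue lemma, multiplication by $e^{ip\cdot\theta^L}$ tends weakly to zero for $p\in\mathbb Z^{J+1}\setminus\{0\}$. Using Lemma~\ref{far} and the compactness of $S_\nu-I$ and $S_{q_j}-I$, we obtain
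\[
\|\Pi_Lu\|\to\|u\|,\qquad S_{Q_\nu+U_L}\Pi_Lu-\Pi_L\mathbf S_\nu u\to0,\qquad \cP\Pi_L=\Pi_L\mathbf P .
\]
Hence the functions \eqref{form} with $S=S_{Q_\nu+U_L}$, $F=F_{Q_\nu+U_L}g_\nu$ and $\kappa=\mu\,\Pi_Lw$ converge boundedly to $\Phi_\nu$. Fix a large $L$.

Divide $K$ and $K^c$ into finitely many cells on which this $\kappa$ is almost independent of $\omega$. By Lemma~\ref{oned}(ii), on the $i$th cell we can approximate $\kappa$ in measure by the reflection coefficient of a small profile $W_i$, up to a factor $e^{i\varphi(\lambda)}$ common to all cells. The moduli stay uniformly close to $\mu$.

Put $W=\sum\chi_i(\omega)W_i(t)$, where $0\le\chi_i\le1$ is smooth and supported in the $i$th cell. The reflection coefficients of the profiles $cW_i$, $0\le c\le1$, are bounded away from the unit circle. So the resulting change of $\cE[\,\cdot\,]$ is small when the $\chi_i$ are close in measure to the indicators of the cells.

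Finally, let $U=U_L+W_R$ and apply Lemma~\ref{shell}. As $R\to\infty$, the factor $e^{2ikR}$ becomes uniformly distributed on $\T$, so $\cE(U)$ tends to the value of $\cE[\,\cdot\,]$ just constructed. The bound on $U$ holds for large $L$ and $R$, since angular derivatives of $W_R$ carry a factor $R^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{step}}

It remains to make $\cE[\Phi]$ small. We first do this with an ideal mirror, which may mix different directions, and then imitate that mirror in the model \eqref{model}.

For unitary operators $\cU,\cU'$ in $\h$ and an integer $l_*$, put
\begin{equation}\label{ideal}
\cM=\cU'1_K\,\cU,\qquad y_\nu(z)=\sum_{0\le l<l_*}z^l\,1_{K^c}\,\cU\,(S_\nu\cM)^lF_\nu .
\end{equation}
Since $\|1_{K^c}\cU a\|^2=\|a\|^2-\|S_\nu\cM a\|^2$, the map $F_\nu\mapsto y_\nu$ is a contraction from $\h$ to $L_2(\T;\h)$. Let $\mathcal N_i$ be the set of those $\nu$ for which $Y_i$ is one of the constituents of $Z_\nu$. The next lemma is the only place where the trace class is used.

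\begin{lemma}\label{MZ}
Let $\eta>0$, $i\in\{0,1,2\}$ and $\lambda\in\overline{Y_i}$. There are $l_*$ and unitary operators $\cU,\cU'$, differing from $I$ by operators of finite rank, such that
\begin{equation}\label{goal}
\|(S_\nu\cM)^{l_*}F_\nu\|<\eta,\qquad\int_\T\Psi_\nu\big(\lambda,\|y_\nu(z)\|\big)\,dz<\eta,\qquad\nu\in\mathcal N_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cM_*$ be a partial isometry of finite rank with initial space $E'$. Let $E$ be the span of $E'$, the vectors $F_\nu$ and the ranges of the operators $S_\nu\cM_*$. Choose $\cU$ mapping $E'$ into $1_K\h$ and $E\ominus E'$ into $1_{K^c}\h$, and choose $\cU'$ with $\cU'\cU=\cM_*$ on $E'$. Then $\cM=\cM_*$ on $E$. If $(S_\nu\cM_*)^lF_\nu\to0$, it follows that, as $l_*\to\infty$, the function $\|y_\nu(z)\|$ converges uniformly to
\[
d_\nu(z)=\operatorname{dist}\Big(\sum_{l\ge0}z^l(S_\nu\cM_*)^lF_\nu,\ E'\Big).
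\]
Thus it suffices to choose $\cM_*$. By the contraction property, we may first change the vectors $F_\nu$ slightly. We shall use that
\begin{equation}\label{pois}
\int_\T\frac{(1-|c|^2)^{1/2}}{|1-cz|}\,dz\to0\quad\text{as }|c|\uparrow1 .
\end{equation}

For $i=0$ take $\cM_*=0$, so that $d_\nu=\|F_\nu\|$. In the other two cases write $S=S_Q$, $S'=S_{Q'}$ and $F=F_Qf$. If $F=0$, the same choice works. Otherwise we may normalize $\|F\|=1$.

For $i=2$, let $E'$ be spanned by a unit vector $v$ that is close but not parallel to $F$, and let $S\cM_*v=F$. Then $d_\nu$ is the integrand of \eqref{pois} with $c=(F,v)$.

Let $i=1$. The unitary operator $\Sigma=SS'^*$ has an orthonormal basis of eigenvectors. Its eigenvalues $e^{i\vartheta}$ satisfy $\vartheta\to0$ and $\sum|\vartheta|=\infty$. We may assume that all $F_\nu$ lie in the span $E_*$ of finitely many basis vectors. Among the remaining ones choose $e_1,\dots,e_n$, with small angles $\vartheta_j$ of one sign, so that $|\sum\vartheta_j|$ is slightly less than $\pi$. Then choose $n$ further basis vectors $e_j'$ with $\sum|\vartheta_j'|$ much smaller than $\pi-|\sum\vartheta_j|$. The numbers
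\[
\alpha=\tfrac12\big(e^{i\sum\vartheta_j}+e^{i\sum\vartheta'_j}\big),\qquad
\beta=\tfrac12\big(e^{i\sum\vartheta_j}-e^{i\sum\vartheta'_j}\big)
\]
satisfy $|\alpha|^2+|\beta|^2=1$, and $|\beta|<1$ is as close to $1$ as we wish.

Put $e_j^\pm=(e_j\pm e_j')/\sqrt2$. Define a partial isometry $C$ by
\[
CF=e_1^+,\qquad Ce_j=e_{j+1},\quad Ce_j'=e'_{j+1}\quad(j<n),\qquad Ce_n^-=\Sigma^*F,
\]
and by zero on the orthogonal complement of these vectors. Take $\cM_*=S'^*C$, so that $S'\cM_*=C$ and $S\cM_*=\Sigma C$.

A vector $cF+G\in E_*$ with $G\perp F$ is carried by the powers of $C$ to $ce_1^+,\dots,ce_n^+,0$. The corresponding function $d_\nu(z)=\|G+cz^ne_n^+\|$ equals the norm of that vector for all $z$. This settles the indices belonging to \eqref{keep2}. On the other hand,
\[
(\Sigma C)^nF=\alpha e_n^++\beta e_n^-,\qquad(\Sigma C)^{n+1}F=\beta F .
\]
For the index belonging to \eqref{kill} we thus get $d_\nu(z)=|\alpha|\,|1-\beta z^{n+1}|^{-1}$, and \eqref{pois} applies.
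\end{proof}

Next we factor $\cU$ and $\cU'$ into weak couplers. Fix a Schwartz function $\chi$ with real even $\hat\chi$, and a number $d_0\in(0,1)$, such that for $\lambda\in X$
\[
\hat\chi(k\xi)=1\ \text{ if }|\xi|\le d_0,\qquad \hat\chi(k\xi)=0\ \text{ if }|\xi|\ge1 .
\]
A \emph{coupler} is a pair $(M,\psi)$, where $M$ is a Hermitian $4\times4$ matrix and $\psi$ is a measurable scalar function on $\Sp^2$ with $|\psi|=1_\Omega$ and $\operatorname{diam}\Omega<d_0$. With it we associate the self-adjoint operators
\[
B=\Gamma\chi M\Gamma^*,\qquad A=\bar\psi B\psi,\qquad A'=\overline{\psi'}B\psi',\quad\text{where }\psi'(\omega)=\overline{\psi(-\omega)} .
\]
The kernel of $B$ is $(k/2\pi)^2\hat\chi(k(\omega-\omega'))\,\iota(\omega)^*M\iota(\omega')$. In particular,
\begin{equation}\label{noback}
1_{-\Omega}B1_\Omega=0=1_\Omega B1_{-\Omega}.
\end{equation}
A string of $J$ couplers and a number $\ep>0$ define the products
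\begin{equation}\label{prod}
\cU=e^{-i\ep A_J}\cdots e^{-i\ep A_1},\qquad\cU'=e^{-i\ep A_1'}\cdots e^{-i\ep A_J'} .
\end{equation}

\begin{lemma}\label{dense}
Let $\lambda_0\in X$ and $\eta>0$. Let $\cU_*,\cU_*'$ be unitary operators differing from $I$ by operators of finite rank. There are a neighbourhood of $\lambda_0$ and a finite set of couplers with the following property. For every small $\ep$, some string of $O(1/\ep)$ of these couplers gives $\|\cU-\cU_*\|+\|\cU'-\cU_*'\|<\eta$ in that neighbourhood.
\end{lemma}

\begin{proof}
Divide $\Sp^2$ into small cells. Both operators act in a finite-dimensional space $\bigoplus E_i$, where $E_i\ne0$ consists of functions supported in the $i$th cell. The unitary group of this space is generated by the unitary groups of the spaces $E_i\oplus E_l$ for adjacent cells. Since strings can be concatenated, it suffices to treat $\cU_*=e^{-iD}$ and $\cU_*'=e^{-iD'}$. Here $D$ and $D'$ are self-adjoint operators of finite rank in $1_O\h$ and $1_{-O}\h$, and $O$ is a cap of diameter less than $d_0$.

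By the Lie product formula and continuity in $\lambda$, we need only prove the following. At $\lambda_0$, the real span of the pairs $(A,A')$ with $\Omega\subset O$ is dense among the pairs of self-adjoint Hilbert--Schmidt operators in $1_O\h$ and $1_{-O}\h$.

Let a pair with kernels $N,N'$ be orthogonal to this span. For $\omega,\omega'\in O$ put $Z=N(\omega',\omega)$, $Z'=N'(-\omega,-\omega')$ and
\[
G(\omega,\omega')=\iota(\omega')Z\iota(\omega)^*+\iota(-\omega)Z'\iota(-\omega')^* .
\]
Orthogonality means that $\iint\overline{\psi(\omega)}\psi(\omega')\tr(MG)\,d\omega\,d\omega'=0$ for all $M$ and $\psi$. Take $\psi=1_{O_1}+c1_{O_2}$ with disjoint $O_1,O_2\subset O$, and vary $c\in\T$. We find that $G$ has zero integral over $O_1\times O_2$. Hence $G=0$ almost everywhere. The two upper blocks of $G$ give $Z+Z'=0$ and $Z\sigma\cdot\omega-Z'\sigma\cdot\omega'=0$. Thus $Z\sigma\cdot(\omega+\omega')=0$. Since $\omega+\omega'\neq0$, we get $Z=Z'=0$.
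\end{proof}

Now we choose the phase $w$ of the mirror. A wave leaving the origin will be reflected $N$ times before it returns there. On its way it is focused on the scatterers $1,\dots,J$, loses its part in $K^c$, and is then focused on the scatterers $J,\dots,1$.

\begin{lemma}\label{ring}
Let $(M_j,\psi_j)$, $1\le j\le J$, be couplers with $\ep J\le C_0$ and $|M_j|\le C_0$. Let $q_j=\ep\chi M_j$, with $\ep$ small, and define $\cM$, $y_\nu$ by \eqref{prod} and \eqref{ideal}. Let $\ell\ge\max\{4,1/\ep\}$ and $N\ge\ell^{J+1}$ be even integers. Then there is a function $w(\omega,\theta)$, $|w|=1$, such that the functions \eqref{model} satisfy
\[
\Big\|\Phi_\nu(\lambda,z)-\|y_\nu(z^N)\|\Big\|_{L_2(\T)}\le\|(S_\nu\cM)^{l_*}F_\nu\|+Cl_*\delta_1\|F_\nu\|
\]
for all $\lambda\in X$. Here $C$ depends only on $C_0$, $X$, $\chi$, and
\[
\delta_1=\ep^{1/2}+\big(\ell^J(1-\mu_1)\big)^{1/2}+\mu_1^{N/4}+\big(N(1-\mu_2)\big)^{1/2}.
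\]
\end{lemma}

\begin{proof}
\emph{The phase.} Put $n_j=\ell^j$. Let $\Omega_0$ be a hemisphere and $\psi_0=1_{\Omega_0}$. For $0\le j\le J$ let $s_j(\omega)=\pm1$ on $\pm\Omega_j$, and $s_j(\omega)=0$ elsewhere. Where $s_j\ne0$, put $w_j=\psi_j(s_j\omega)e^{is_j\theta_j}$. Using principal values of roots, define
\[
v_0=w_0,\qquad
v_j=\begin{cases}v_{j-1}\big(w_jv_{j-1}^{-n_j}\big)^{1/n_j},&s_j\neq0,\\ v_{j-1},&s_j=0,\end{cases}
\qquad w=v_J\big(v_J^{-N}\big)^{1/N}.
\]
Then $w^N=1$. Also $w(-\omega,-\theta)=w(\omega,\theta)$, so $w$ commutes with $\mathbf P$. Since $|\arg(w/v_j)|\le2\pi\ell^{-j-1}$, we have
\begin{equation}\label{focus}
|w^{n_j}-w_j|\le2\pi\ep\quad\text{where }s_j\ne0 .
\end{equation}

Fix $\omega$. The function $w(\omega,\cdot)$ does not depend on those $\theta_j$ for which $s_j=0$. The simultaneous shift $\theta_j\mapsto\theta_j+s_jn_jt$ multiplies every $v_j$ by $e^{it}$. It does the same to $w$ if $e^{iNt}=1$. Hence the Fourier coefficient of $w(\omega,\cdot)^n$ with index $p\in\mathbb Z^{J+1}$ can be nonzero only if
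\begin{equation}\label{sel}
p_j=0\ \text{ whenever }s_j=0,\qquad\text{and}\qquad\sum_jp_js_jn_j\equiv n\pmod N .
\end{equation}
In particular, $\mathbf S=\mathbf S_\nu$ leaves $w^na$, $a\in\h$, unchanged unless $n$ is congruent to one of $0,\pm n_1,\dots,\pm n_J$. These numbers are distinct modulo $N$.

\emph{The passage through the scatterers.} Let $a\in\h$, $\|a\|\le1$. By \eqref{sel}, the only component of $w^{n_j}a$ changed by $\mathbf S$ is the one in $e^{i\theta_j}\h$, and it is supported in $\Omega_j$. By \eqref{focus}, it equals $e^{i\theta_j}\psi_ja+O(\ep)$. By \eqref{S}, $S_{q_j}=I-i\ep B_j+O(\ep^2)$. Using \eqref{noback} and once more \eqref{focus}, we obtain
\begin{align*}
\mathbf Sw^{n_j}a&=w^{n_j}a-i\ep e^{i\theta_j}B_j\psi_ja+O(\ep^2)\\
&=w^{n_j}e^{-i\ep A_j}a+e^{i\theta_j}h_j+O(\ep^2).
\end{align*}
Here $h_j\in\h$ has norm $O(\ep)$ and is supported in the symmetric set $\{s_j=0\}$.

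On that set $w$ does not depend on $\theta_j$, and $w^n$ has mean zero in $\theta$ for $0<n<N$. Hence, for such $n$, the vectors $(\mathbf Pw)^ne^{i\theta_j}h_j$ are left unchanged by $\mathbf S$. Moreover, the vectors of this form belonging to different scatterers $j$ and $l$ are orthogonal, because on their common support $w$ depends neither on $\theta_j$ nor on $\theta_l$. Their total contribution is therefore $O(\ep J^{1/2})=O(\ep^{1/2})$. The remaining errors add up to $O(J\ep^2)$. For the unitary operator $T_*=\mathbf S\mathbf Pw$ this gives, since $n_1,\dots,n_J$ are even,
\begin{equation}\label{out}
T_*^{\,n_J}a=w^{n_J}\cU a+O(\ep^{1/2}).
\end{equation}
On $-\Omega_j$ we have $w^{-n_j}=\psi_j'e^{i\theta_j}+O(\ep)$. The same argument, with one last application of $\mathbf S$ on $\h$, gives
\begin{equation}\label{in}
T_*^{\,n_J+1}\,w^{-n_J-1}\cP a=S_\nu\,\cU'a+O(\ep^{1/2}).
\end{equation}

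\emph{One circuit.} Let $T=T_*\mu$, $\tau=(1-\mu^2)^{1/2}$ and $(\cO u)(z)=\tau(I-zT)^{-1}u$. Since $\|T\|<1$ and $\|\tau u\|^2=\|u\|^2-\|Tu\|^2$, the map $\cO$ is an isometry from $\mathfrak H$ to $L_2(\T;\mathfrak H)$. It satisfies
\[
\cO u=\sum_{n<n'}z^n\tau T^nu+z^{n'}\cO T^{n'}u .
\]
We may assume that $\delta_1\le1$. Then, for $n'\le n_J+1$, both this finite sum and $(T^{n'}-T_*^{n'})u$ are $O(\delta_1\|u\|)$.

Split the first $N$ steps into groups of $n_J$, $N'=N-2n_J-1\ge N/4$ and $n_J+1$ steps. For the first and last groups we use \eqref{out} and \eqref{in}. In the middle group $\mathbf S$ acts trivially, so that
\[
T^nw^{n_J}b=\mu^nw^{n_J+n}\cP^nb,\qquad 0\le n\le N',\quad b=\cU a .
\]
Here $\mu^{N'}=1_K+O(\delta_1)$, and the contribution of $1_Kb$ to the sum over $n<N'$ is $O(\delta_1)$. Altogether,
\begin{equation}\label{circ}
\cO a=\mathcal D(z)1_{K^c}\,\cU a+z^N\cO S_\nu\cM a+O(\delta_1\|a\|),
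\end{equation}
where
\[
\mathcal D(z)b=(1-\mu_1^2)^{1/2}\sum_{0\le n<N'}\mu_1^n(zw)^{n_J+n}\cP^nb .
\]
The terms of this sum are orthogonal by \eqref{sel}. Hence $\|\mathcal D(z)b\|^2=(1-\mu_1^{2N'})\|b\|^2$ for every $z\in\T$. Iterating \eqref{circ} $l_*$ times, we get
\[
\cO F_\nu=\mathcal D(z)y_\nu(z^N)+z^{Nl_*}\cO(S_\nu\cM)^{l_*}F_\nu+O(l_*\delta_1\|F_\nu\|).
\]
Since $\Phi_\nu=\|(\cO F_\nu)(z)\|$, this proves the lemma.
\end{proof}

We can now prove Theorem~\ref{step}. Fix small $\eta$ and $\delta_0$. Conditions \eqref{goal} are open in $\lambda$, $\cU$ and $\cU'$. By Lemmas~\ref{MZ} and~\ref{dense} and compactness, each $Y_i$ splits into finitely many measurable parts with the following property. To each part there correspond a number $l_*$ and, for every small $\ep$, a string of $O(1/\ep)$ couplers from a fixed finite set, such that the products \eqref{prod} satisfy \eqref{goal} throughout that part.

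Concatenate all these strings. This defines $J$ and the scatterers $q_j=\ep\chi M_j$. For $\lambda$ in a given part, replace by zero the functions $\psi_j$ of the couplers belonging to the other parts. The products \eqref{prod} are then those of its own string. On this part we define $w$ by Lemma~\ref{ring}.

The parameters are chosen in the following order. First take $\ep$ small, and fix $\ell$. By Lemma~\ref{oned}(i), choose the first profile so that $\ell^J(1-\mu_1)$ is small outside a set of small measure. Since $\max_X\mu_1<1$, we can then take $N$ so large that $\mu_1^{N/4}$ is small on $X$. Finally, choose the second profile so that $N(1-\mu_2)$ is small outside a set of small measure.

In this way we achieve $Cl_*\delta_1\|F_\nu\|<\eta$ outside a set of measure less than $\eta$. There, Lemma~\ref{ring} and \eqref{goal} give $\int_\T\Psi_\nu(\lambda,\Phi_\nu)\,dz\le C'\eta$ for $\lambda\in Z_\nu$, where $C'$ depends only on $\max\|F_\nu\|$. On the exceptional set this integral is bounded, because $\int_\T\Phi_\nu^2\,dz=\|F_\nu\|^2$. Thus $\cE[\Phi]=O(\eta)$, and Proposition~\ref{real} provides the potential $U$. Theorem~\ref{step}, and with it Theorem~\ref{main}, is proved.

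\section{Perturbations of definite sign}

For such perturbations the necessary condition of Corollary~\ref{conv} is also sufficient, and it can be read off from the potential.

\begin{theorem}\label{sign}
Let $V$ be short range, and let $V\ge0$ or $V\le0$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $V\in L_1$.
\item[(ii)] For every bounded $V_0$, the wave operators $W_\pm(H,H_0)$ exist and are complete.
\item[(iii)] For every bounded $V_0$, the operators $H_0$ and $H$ have the same absolutely continuous spectrum.
\item[(iv)] $S_V(\lambda)-I\in\Tc$ for at least one $\lambda\in\Lambda_{00}$.
\end{itemize}
If they fail, there is a small smooth $V_0$ vanishing at infinity such that on $\Lambda_{00}$ the spectrum of $H_0$ is purely absolutely continuous and that of $H$ is purely singular continuous.
\end{theorem}

\begin{proof}
Assume (i), and let $X$ be a bounded interval. The resolvent $(H_{00}-i)^{-1}$ is a convolution with a kernel $O(|x|^{-2}e^{-|x|})$, which lies in $L_{4/3}$. It therefore maps $L_2$ to $L_4$ and $L_4$ to $L_\infty$. Applying twice the identity
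\[
E_0(X)=(H_{00}-i)^{-1}\big(E_0(X)(H_0-i)E_0(X)-V_0E_0(X)\big),
\]
we see that $E_0(X)$ is bounded from $L_2$ to $L_\infty$. Hence $|V|^{1/2}E_0(X)$ is Hilbert--Schmidt. The same holds for $E(X)$, so $E(X)VE_0(X)\in\Tc$. By Birman's local theorem (\cite{Bi}, \cite[Theorem~XI.10]{RS}), this inclusion for all bounded $X$, together with the equality of the domains of $H_0$ and $H$, implies (ii).

Clearly (ii) implies (iii). If (iv) fails, Theorem~\ref{main} with $\Lambda_0=\Lambda_{00}$ and $\Lambda=\varnothing$ gives the last assertion, so (iii) fails.

Assume (iv). Put $Z=\Gamma|V|^{1/2}$ and $A=|V|^{1/2}R_V|V|^{1/2}$. By \eqref{S}, the operator $Z(I\mp\operatorname{Re}A)Z^*$ is trace class, where $\pm V\ge0$. Since $A$ is compact, $I\mp\operatorname{Re}A\ge\frac12I-A_1$ for some $A_1$ of finite rank. So $Z$ is Hilbert--Schmidt, that is,
\[
\iint\tr\big(|V(x)|\,\iota(\omega)\iota(\omega)^*\big)\,d\omega\,dx<\infty .
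\]
The matrix $\int\iota\iota^*d\omega=2\pi\operatorname{diag}(\gamma^{-1},\gamma^{-1},\gamma,\gamma)$ is positive definite, and (i) follows.
\end{proof}

For example, the last assertion applies to the electrostatic potential $V=c\langle x\rangle^{-3}$ for every real $c\neq0$, and to $V=\langle x\rangle^{-3}/\log(2+|x|)$. For the corresponding pairs, let $\varphi\in C_0^\infty(\R)$ be real and not identically zero on $\Lambda_{00}$. Then $\varphi(H_0)$ has absolutely continuous spectrum and $\varphi(H)$ has none. By the Kato--Rosenblum theorem, $\varphi(H)-\varphi(H_0)\notin\Tc$. Thus the trace in the trace formula of \cite{Y4} does not exist for any such $\varphi$.

\section{The Schr\"odinger operator}

\begin{theorem}\label{Schr}
Theorem~\ref{main}, Corollary~\ref{conv} and Theorem~\ref{sign} remain true for $H_{00}=-\Delta$ in $L_2(\R^d)$, $d\ge2$, with $\Lambda_{00}=(0,\infty)$ and real scalar potentials $V_0$ and $V$.
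\end{theorem}

\begin{proof}
Put $k=\lambda^{1/2}$, $\h=L_2(\Sp^{d-1})$ and $(\Gamma f)(\omega)=(2k)^{-1/2}(k/2\pi)^{(d-1)/2}\hat f(k\omega)$. Replace the waves $r^{-1}e^{\pm ikr}\iota(\pm\omega)$ by
\[
(2k)^{-1/2}r^{-(d-1)/2}e^{\pm i(kr-\pi(d-3)/4)} .
\]
Then \eqref{S}--\eqref{amp} hold with the same $\cP$, and Theorem~\ref{Yaf} holds for $\rho>d$; see \cite{Y5}. We take the functions $f,f_j$ real and the mirror $W_R$ scalar. The factor $\lambda+m$ disappears from \eqref{ode}, now $k_c=(\lambda-c)^{1/2}$, and $e^{2ikR}$ acquires a constant factor of modulus one. With these substitutions the proofs of Sections~2 and~3 and of Lemma~\ref{ring} are unchanged. In Section~5, the bound $E_0(X):L_2\to L_\infty$ follows from the same bound for $e^{-H_0}$.

Lemmas~\ref{MZ} and~\ref{dense} have to be modified because of time reversal symmetry. Let $\cC a=\cP\bar a$. For real $Q$ and $f$ we have the standard relations
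\[
\cC S_Q\cC=S_Q^*,\qquad S_Q\cC F_Qf=-F_Qf .
\]
Likewise $A'=\cC A\cC$ for every coupler, where $M$ is now a real number. So the products \eqref{prod} always satisfy $\cU'=\cC\cU^*\cC$. The kernels $\overline{\psi(\omega)}\psi(\omega')$ still have dense span. Hence Lemma~\ref{dense} holds for the pairs $\cU_*$, $\cU_*'=\cC\cU_*^*\cC$, and we must prove Lemma~\ref{MZ} with such a pair.

Let $\Theta$ be an antiunitary involution of a finite-dimensional space $E'$, extended by zero. Then $\cM_*=\cC\Theta$ is still available: let $\cU$ carry an orthonormal basis of $E'$ fixed by $\Theta$ to vectors in $1_K\h$ fixed by $\cC$. The case $i=0$ is unchanged. In the other cases we multiply $F$ by a constant so that $\|F\|=1$ and $S\cC F=F$.

For $i=2$ choose a unit vector $G\perp F$ with $S\cC G=-G$. Let $E'$ be spanned by $v=F\cos t+G\sin t$, with $\Theta v=v$. Then $v'=F\cos t-G\sin t$ satisfies $S\cM_*v'=v'\cos2t$. For small $t>0$ we may replace $F$ by $v'$, and \eqref{pois} applies with $c=\cos2t$.

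For $i=1$ write $a^\dagger=S'\cC a$. This conjugation carries $\Sigma$ to $\Sigma^*$, so the eigenbasis of $\Sigma$ may be chosen to consist of vectors fixed by it. The relation $\Sigma F^\dagger=F$ survives projection onto $E_*$.

Now put $e_j=(u_{2j-1}+iu_{2j})/\sqrt2$. Here $u_1,u_2,\ldots$ are consecutive basis vectors outside $E_*$, with angles of one sign decreasing in modulus, and $\vartheta_j$ is the angle of $u_{2j}$. Define $e_j'$ in the same way from vectors with much smaller angles, and choose $n$, $\alpha$, $\beta$ as before. The vectors $e_j,e_j',e_j^\dagger,e_j'^\dagger$ are orthonormal. They are eigenvectors of $\Sigma$, with eigenvalues $e^{i\vartheta_j}$ or $e^{i\vartheta'_j}$, up to errors whose sum telescopes. This sum is at most a constant times the largest angle used. It can therefore be made arbitrarily small while $|\beta|$ stays in a prescribed compact subinterval of $(0,1)$.

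Let $\Theta$ fix $e_n^-$ and interchange
\[
F\leftrightarrow(e_1^+)^\dagger,\qquad e_j\leftrightarrow e_{j+1}^\dagger,\qquad e_j'\leftrightarrow e_{j+1}'^\dagger\qquad(j<n).
\]
The operator $C=S'\cM_*$ is given by $Ca=(\Theta a)^\dagger$. Its powers act on $E_*$ exactly as in Lemma~\ref{MZ}, which settles \eqref{keep2}. Under $\Sigma C$ the vector $F$ runs along the chain and back. If the above errors are omitted, then
\begin{gather*}
(\Sigma C)^nF=\alpha e_n^++\beta e_n^-,\qquad
(\Sigma C)^{2n}F=\beta^2(e_1^+)^\dagger+\alpha\beta(e_1^-)^\dagger,\\
(\Sigma C)^{2n+1}F=\beta^2F .
\end{gather*}
Thus $d_\nu(z)=(1-|\beta|^4)^{1/2}|1-\beta^2z^{2n+1}|^{-1}$, and \eqref{pois} applies. The number of circuits needed for \eqref{goal} depends only on $|\beta|$ and $\eta$. By the contraction property, each omitted error changes $y_\nu$ and $(S_\nu\cM)^{l_*}F_\nu$ by at most its norm. So \eqref{goal} holds once the largest angle is small enough.
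\end{proof}

\end{document}
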